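\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Closed ideals of operators on Orlicz-Lorentz sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an Orlicz function $\varphi$ and a decreasing weight $w$, the number of closed ideals in the algebra of bounded operators on the Orlicz-Lorentz sequence space $\lambda_{\varphi,w}$ is determined whenever this space is reflexive. Either $\lambda_{\varphi,w}=\ell_p$ and the compact operators form the only non-trivial closed ideal, or there are exactly $2^{\cc}$ closed ideals, where $\cc$ is the cardinality of the continuum. In particular the second alternative holds for every Lorentz space $d(w,p)$, $1<p<\infty$, and every reflexive Orlicz sequence space different from the spaces $\ell_p$, including those with no complemented copy of any $\ell_p$. The same dichotomy is obtained for the dual spaces $\mathfrak{m}_{\varphi_*,w}$.
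\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to count the closed ideals in the algebra $\cL(X)$ of bounded operators on a reflexive Orlicz-Lorentz sequence space $X=\lambda_{\varphi,w}$. We prove that there are only two possibilities. Either $X=\ell_p$ and $\cL(X)$ has a single non-trivial closed ideal, or $\cL(X)$ has $2^{\cc}$ closed ideals, which is the largest number possible for a separable space. Nothing beyond reflexivity is assumed about $\varphi$ and $w$. By the duality theorem of Kami\'nska, Le\'snik and Raynaud \cite{KLR}, the same alternative holds for the spaces $\mathfrak{m}_{\varphi_*,w}$ described by Halperin's level sequences.

Gohberg, Markus and Feldman \cite{GMF} showed in 1960 that the compact operators form the only non-trivial closed ideal on $c_0$ and on $\ell_p$, $1\le p<\infty$. Much less has been known for the other classical spaces with a symmetric basis. For Lorentz spaces $d(w,p)$, Kami\'nska, Popov, Spinu, Tcaciuc and Troitsky \cite{KPSTT} identified the maximal ideal, the successor of the compact operators and several ideals in between, and Wallis \cite{W} found infinitely many closed ideals for certain weights. Lin, Sari and Zheng \cite{LSZ} described the maximal ideal and the successor of the compact operators for a class of Orlicz spaces close to $\ell_p$.

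The cardinality $2^{\cc}$ was reached by Johnson and Schechtman \cite{JS} for $L_p$, $1<p\ne2<\infty$, and by Freeman, Schlumprecht and Zs\'ak \cite{FSZ21} for $\ell_p\oplus\ell_q$, $1<p<q<\infty$, and related spaces. The latter result applies to any space containing two different complemented $\ell_p$-spaces. However, $d(w,p)$ contains only one of them, and its norm may differ from that of $\ell_p$ arbitrarily slowly. A reflexive Orlicz space may contain no complemented $\ell_p$ at all \cite[Section 4.c]{LT}. As far as we know, the number of closed ideals had not been determined for either class.

Our proof depends on whether $X$ has an upper $p$-estimate, where $p$ is the lower index of $\varphi$. If it has, we construct strictly singular operators from $\ell_p$ into $X$. Here we adapt the use of Rosenthal's spaces by Schlumprecht and Zs\'ak \cite{SZ}, and of almost orthogonal systems in \cite{FSZ17,FSZ21}, to an arbitrarily small gap between the two norms. If it has not, we construct finite rank operators whose ranges are $p$-convex when tested on few vectors, but are far from $p$-convex when tested on many. In the hardest case, which includes the minimal Orlicz spaces, these operators are obtained by smoothing the function $\varphi$.

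Section 2 contains a counting criterion and a description of some complemented subspaces of $X$. Sections 3 and 4 treat the two cases above. In section 5 we collect the results in Theorem \ref{th:main} and derive consequences for Orlicz spaces, Lorentz spaces and dual spaces.

We now fix the notation. Scalars are real, and an {\it ideal} is always two-sided. An {\it Orlicz function} is a convex, strictly increasing function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. A {\it weight} is a positive non-increasing sequence $w=(w_i)$, and $W(n)=w_1+\dots+w_n$. If $x^*$ is the decreasing rearrangement of $|x|$, we put
\[
\rho(x)=\sum_{i=1}^\infty\varphi(x_i^*)w_i,\qquad \|x\|=\inf\{c>0:\rho(x/c)\le1\},
\]
and $\lambda_{\varphi,w}=\{x:\|x\|<\infty\}$. For $w\equiv1$ this is the Orlicz space $\ell_\varphi$, and for $\varphi(t)=t^p$ it is the Lorentz space $d(w,p)$. Note that $\rho(x)$ is the norm of $(\varphi(|x_i|))_i$ in $d(w,1)$. In particular $\rho$ is subadditive on disjointly supported vectors, and $\rho(x)\ge\sum_i\varphi(|x_i|)w_i$.

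Throughout the paper $X=\lambda_{\varphi,w}$ is reflexive. This means that $W(n)\to\infty$, that $\varphi$ satisfies the $\Delta_2$-condition at zero, and that the {\it lower index}
\[
p=\sup\Big\{r>0:\ \sup_{0<s,t\le1}\frac{\varphi(st)}{s^r\varphi(t)}<\infty\Big\}
\]
is greater than $1$. Indeed, if one of the first two conditions fails then $X$ contains $\ell_\infty$, and if $p=1$ it contains $\ell_1$ \cite{KR}. Passing to an equivalent norm we assume that $\varphi(1)=w_1=1$. The values of $\varphi$ on $(1,\infty)$ then do not affect the norm. Taking $\varphi(t)=t^b$ there, with $b$ large, we have
\begin{equation}\label{eq:b}
s^b\varphi(t)\le\varphi(st)\le s\varphi(t),\qquad 0<s\le1,\ t>0 .
\end{equation}
For every $0<r<p$ there is $C_r\ge1$ such that
\begin{equation}\label{eq:r}
\varphi(st)\le C_rs^r\varphi(t),\qquad 0<s,t\le1 .
\end{equation}

The {\it fundamental function} of a space with a normalized $1$-symmetric basis $(e_n)$ is $F(n)=\|e_1+\dots+e_n\|$. In $X$ we have
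\begin{equation}\label{eq:F}
\varphi(1/F(n))\,W(n)=1,
\end{equation}
so $F(n)\to\infty$. Recall that averaging projections over disjoint finite sets are contractive in such a space. A sequence space has an {\it upper $p$-estimate} if $\|\sum x_k\|\le C(\sum\|x_k\|^p)^{1/p}$ for some $C$ and all finite families of disjointly supported vectors.

Following Lindenstrauss and Tzafriri \cite[Chapter 4]{LT}, let $\cE$ be the set of all locally uniform limits on $[0,\infty)$ of functions $\varphi(h_n\,\cdot)/\varphi(h_n)$ with $h_n\to0$. By \eqref{eq:b} and the Arzel\`a-Ascoli theorem, every sequence $h_n\to0$ has a subsequence along which such a limit exists, and $\cE$ is compact. Each $\psi\in\cE$ is an Orlicz function with $\psi(1)=1$. It satisfies \eqref{eq:b} and \eqref{eq:r} for all $0<s\le1$ and $t>0$, and $\psi(t\,\cdot)/\psi(t)\in\cE$ for every $t>0$. Finally we set
\[
\kappa=\sup\{\psi(s)/s^p:\ \psi\in\cE,\ 0<s\le1\}\in[1,\infty].
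\]

\section{A counting criterion and complemented subspaces}

In this section we reduce the problem to a construction of suitable operators and functionals, and we find the subspaces of $X$ on which they will be defined. The use of an almost disjoint family below comes from \cite{JS}, and the formulation by functionals from \cite{FSZ21}.

\begin{definition}\label{def:ind}
A Banach space $Z$ {\it admits an independent family} if there are spaces $U,V$ isomorphic to complemented subspaces of $Z$, operators $T_M\in\cL(U,V)$ indexed by the sets $M\subset\N$, and a bounded sequence $(\Phi_j)$ in $\cL(U,V)^*$ such that
\begin{enumerate}
\item[(a)] $\Phi_j(T_M)\ge1/2$ whenever $j\in M$;
\item[(b)] for all $M\subset\N$, $A\in\cL(V)$ and $B\in\cL(U)$ we have $\Phi_j(AT_MB)\to0$ as $j\to\infty$, $j\notin M$.
\end{enumerate}
\end{definition}

This property clearly passes from $Z$ to any space containing a complemented copy of $Z$.

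\begin{proposition}\label{prop:count}
If a separable Banach space $Z$ admits an independent family, then $\cL(Z)$ has exactly $2^{\cc}$ closed ideals.
\end{proposition}

\begin{proof}
Choose $J_U:U\to Z$ and $P_U:Z\to U$ with $P_UJ_U=\mathrm{Id}_U$, and similarly $J_V,P_V$. Replacing $T_M$ by $J_VT_MP_U$ and $\Phi_j$ by $S\mapsto\Phi_j(P_VSJ_U)$, we may assume that $U=V=Z$.

Let $\mathcal A$ be a family of $\cc$ infinite subsets of $\N$ with pairwise finite intersections. For $\mathcal S\subset\mathcal A$ let $\mathcal I_{\mathcal S}$ be the closed ideal generated by $\{T_M:M\in\mathcal S\}$. Fix $L\in\mathcal A\setminus\mathcal S$. The operators $S$ with $\lim_{j\in L}\Phi_j(S)=0$ form a closed subspace of $\cL(Z)$. By (b) it contains $\mathcal I_{\mathcal S}$, and by (a) it does not contain $T_L$. Thus $\mathcal S\mapsto\mathcal I_{\mathcal S}$ is injective. On the other hand $\cL(Z)$ has cardinality $\cc$, so it has only $2^{\cc}$ subsets.
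\end{proof}

The next lemma is a standard block construction (cf. \cite[Section 4.a]{LT} and \cite{KR}).

\begin{lemma}\label{lem:modular}
Let $\psi_k\in\cE$ and $0<\mu_k\le1$ for $k\in\N$. Let $Y$ be the space of sequences $a$ for which $\rho_Y(a)=\sum_k\mu_k\psi_k(|a_k|)$ is finite, equipped with the Luxemburg norm. Then $Y$ is isomorphic to a complemented subspace of $X$.
\end{lemma}

\begin{proof}
Choose inductively $h_k>0$ and $n_k\in\N$ such that
\[
\tfrac12\psi_k(t)\le\frac{\varphi(h_kt)}{\varphi(h_k)}\le2\psi_k(t)\quad\text{for }2^{-k}\le t\le1/\mu_k,
\]
\[
\mu_k\le\varphi(h_k)W(n_k)\le2\mu_k,\qquad W(n_k)\ge2W(n_1+\dots+n_{k-1}).
\]
This is possible because $h_k$ can be taken arbitrarily small, $W(n)\to\infty$ and $W(n+1)\le2W(n)$. Let $A_1,A_2,\dots$ be consecutive intervals partitioning $\N$ with $|A_k|=n_k$, and let $u_k=h_k\chi_{A_k}$. The two properties of $\rho$ noted in section 1 give
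\[
\frac12\sum_k\varphi(h_k|a_k|)W(n_k)\le\rho\Big(\sum_ka_ku_k\Big)\le\sum_k\varphi(h_k|a_k|)W(n_k).
\]
Compare $\varphi(h_k|a_k|)W(n_k)$ with $\mu_k\psi_k(|a_k|)$. If $2^{-k}\le|a_k|\le1/\mu_k$, their ratio lies in $[1/2,4]$. By convexity both are at most $2^{1-k}$ if $|a_k|<2^{-k}$, and both are at least $1$ if $|a_k|>1/\mu_k$. Hence the two series converge simultaneously. In view of \eqref{eq:b}, $(u_k)$ is equivalent to the unit vector basis of $Y$. Its closed span is the range of an averaging projection.
\end{proof}

\begin{lemma}\label{lem:kappa}
Suppose that $\kappa<\infty$. Then the following hold.
\begin{enumerate}
\item[(i)] For every $n\in\N$ there is $h(n)>0$ such that $\varphi(st)\le2\kappa s^p\varphi(t)$ whenever $1/(2n)\le s\le1$ and $0\le t\le h(n)$.
\item[(ii)] $X$ contains a complemented copy of $\ell_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) failed, passing to a limit would give $\psi\in\cE$ and $s\in[1/(2n),1]$ with $\psi(s)\ge2\kappa s^p$, which is impossible.

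For (ii) fix $0<s<1$. We claim that $\psi(s)\ge s^p$ for some $\psi\in\cE$. Otherwise $\limsup_{t\to0}\varphi(st)/\varphi(t)<s^p$, so there are $r>p$ and $0<h\le1$ with $\varphi(st)\le s^r\varphi(t)$ for $t\le h$. By iteration $\varphi(ut)\le s^{-r}u^r\varphi(t)$ for $0<u\le1$ and $t\le h$. By \eqref{eq:b} the same holds for $h<t\le1$ with an additional factor $h^{-b}$. This contradicts the definition of $p$ and proves the claim.

For such $\psi$ and $s\le t\le1$ we have $s^p\le\psi(s)\le\kappa(s/t)^p\psi(t)$, because $\psi(t\,\cdot)/\psi(t)\in\cE$. Thus $t^p/\kappa\le\psi(t)\le\kappa t^p$ on $[s,1]$. Letting $s\to0$ and using compactness, we find $\psi\in\cE$ satisfying these inequalities on $[0,1]$. Now apply Lemma \ref{lem:modular} with $\psi_k=\psi$ and $\mu_k=1$.
\end{proof}

\section{Spaces with an upper $p$-estimate}

The main result of this section, Theorem \ref{th:upper}, concerns general symmetric spaces. Until Lemma \ref{lem:gap} the exponent $p\in(1,\infty)$ is arbitrary, and $V$ is a space with a normalized $1$-symmetric basis which has an upper $p$-estimate and whose fundamental function satisfies
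\begin{equation}\label{eq:gap}
\lim_{n\to\infty}F(n)/n^{1/p}=0 .
\end{equation}
No rate of convergence is required.

\begin{lemma}\label{lem:flat}
For every $\eps>0$ there is $c_\eps$ such that $\|y\|_V\le\eps\|y\|_p+c_\eps\|y\|_\infty$ for all $y\in\ell_p$.
\end{lemma}

\begin{proof}
The restriction of $y^*$ to $[2^n,2^{n+1})$ has norm at most $y^*_{2^n}F(2^n)$, and $\sum_{n\ge1}2^n(y^*_{2^n})^p\le2\|y\|_p^p$. If $C$ is the constant of the upper estimate, then for every $n_0\ge1$,
\[
\|y\|_V\le2^{n_0}\|y\|_\infty+2^{1/p}C\,\|y\|_p\sup_{n\ge n_0}2^{-n/p}F(2^n).
\]
It remains to use \eqref{eq:gap}.
\end{proof}

We need finite systems which behave like the unit vectors of $\ell_p$ on small sets of indices, but not on the whole index set. It is essential that the constant $K$ below does not depend on $m$.

\begin{lemma}\label{lem:frames}
Let $s=\min\{p,2\}$. There is $C=C(p)$ with the following property. For every $\Delta\ge1$ there is $K$ such that for every $m\in\N$ one can find $N\ge m$, a space $E=\ell_s^u$, and norm one elements $x_1,\dots,x_N\in E$, $f_1,\dots,f_N\in E^*$ with $f_k(x_k)=1$, satisfying:
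\begin{enumerate}
\item[(i)] if $|S|\le m$, then $(\sum_{k\in S}|f_k(x)|^p)^{1/p}\le C\|x\|$ for all $x\in E$, and $\|\sum_{k\in S}\pm x_k\|\le C|S|^{1/s}$ for all choices of signs;
\item[(ii)] $(\sum_{k\le N}|f_k(x)|^p)^{1/p}\le K\|x\|$ for all $x\in E$;
\item[(iii)] if a finite family $(g_l)$ in $E^*$ satisfies $\sum_l|g_l(x)|^p\le\|x\|^p$ for all $x\in E$, then $\sum_l\max_k|g_l(x_k)|^p\le N/\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf (I)} Let $p<2$ and $q=p/(p-1)$. Choose an integer $L$ with $L^{1-p/2}\ge\Delta$ and put $N=Lm$. Let $\xi_1,\dots,\xi_N$ be independent symmetric $\{-1,0,1\}$-valued variables on a finite probability space $\Omega$, each non-zero with probability $1/m$. Set
\[
E=L_p(\Omega),\qquad x_k=m^{1/p}\xi_k,\qquad f_k=m^{1/q}\xi_k .
\]
Rosenthal's inequality \cite{R} says that the $L_q$-norm of a sum of independent symmetric variables is at most $C(q)$ times the maximum of the $\ell_q$-sum of their $L_q$-norms and the $\ell_2$-sum of their $L_2$-norms. So for $a$ supported on a set $S$ with $|S|\le m$,
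\[
\Big\|\sum_{k\in S}a_kf_k\Big\|_q\le C\max\{\|a\|_q,\ m^{1/q-1/2}\|a\|_2\}=C\|a\|_q .
\]
By duality this is the first inequality of (i). Splitting the indices into $L$ groups gives (ii) with $K=CL^{1/p}$. By symmetry and Jensen's inequality,
\[
\Ex\Big|\sum_{k\in S}\pm x_k\Big|^p\le\Ex\Big(\sum_{k\in S}x_k^2\Big)^{p/2}\le|S|,
\]
which completes (i). Finally let $x=\sum_k\epsilon_kx_k$ with independent random signs $\epsilon_k$. Then $\Ex_\epsilon|g_l(x)|^p\ge\max_k|g_l(x_k)|^p$, while
\[
\|x\|_p^p\le\|x\|_2^p=(Nm^{2/p-1})^{p/2}=NL^{p/2-1}\le N/\Delta .
\]
This gives (iii).

{\bf (II)} Let $p\ge2$. We use random Euclidean sections of $\ell_p^N$ of the extremal dimension, as in \cite{BDGJN}. Let $E=\ell_2^u$ and $N=\lceil\Delta u^{p/2}\rceil$, and let $G$ be an $N\times u$ standard Gaussian matrix with rows $G_k$. By the Chevet-Gordon inequality \cite{G},
\[
\Ex\|G:\ell_2^u\to\ell_p^N\|\le\sqrt u+\sqrt p\,N^{1/p}.
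\]
For fixed $m$, each of the inequalities $\|G_k\|_2\ge\sqrt u/2$ and $|\langle G_k,G_l\rangle|\le u/(4m)$, $k\ne l$, fails with probability exponentially small in $u$, whereas $N$ grows polynomially. Hence for large $u$ we have $N\ge m$, and there is a matrix satisfying all these inequalities whose norm is at most $2(\sqrt u+\sqrt pN^{1/p})$.

Put $x_k=f_k=G_k/\|G_k\|_2$. Then (ii) holds with $K=4(1+\sqrt p\,(2\Delta)^{1/p})$. Since $|\langle x_k,x_l\rangle|\le1/m$ for $k\ne l$, the Gram matrix of any $m$ of these vectors has norm at most $2$. As $p\ge2$, this gives (i) with $C=\sqrt2$. Averaging the assumption of (iii) over $x\in\{-1,1\}^u$, we get $\sum_l\|g_l\|_2^p\le u^{p/2}\le N/\Delta$, and (iii) follows.
\end{proof}

\begin{theorem}\label{th:upper}
Every Banach space containing complemented copies of $V$ and of $\ell_p$ admits an independent family consisting of strictly singular operators.
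\end{theorem}

\begin{proof}
For $j=1,2,\dots$ apply Lemma \ref{lem:frames} with $\Delta=j$, and denote the resulting objects by $K_j,m_j,N_j,E_j,x_{j,k},f_{j,k}$. We choose $m_j$ so large that
\begin{equation}\label{eq:mj}
m_j\ge j(1+N_1+\dots+N_{j-1}),
\end{equation}
and that $\|y\|_V\le2^{-j}$ whenever $\|y\|_p\le K_j$ and $\|y\|_\infty\le Cm_j^{-1/p}$. The latter is possible by Lemma \ref{lem:flat}.

The space $U=(\sum_jE_j)_{\ell_p}$ is isomorphic to a complemented subspace of $\ell_p$, since the spaces $\ell_2^u$ are uniformly complemented in $\ell_p$. Index the basis of $V$ as $e_{j,k}$, $k\le N_j$. For $z=(z_j)\in U$ and $S\in\cL(U,V)$ put
\[
T_Mz=\sum_{j\in M}\sum_{k\le N_j}f_{j,k}(z_j)e_{j,k},\qquad
\Phi_j(S)=\frac1{N_j}\sum_{k\le N_j}e^*_{j,k}(Sx_{j,k}).
\]
Write the $j$-th block of $T_Mz$ as $v_j+r_j$, where $v_j$ consists of its $m_j$ largest coordinates in absolute value. By (i) and (ii) of Lemma \ref{lem:frames},
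\[
\|v_j\|_p\le C\|z_j\|,\qquad\|r_j\|_\infty\le Cm_j^{-1/p}\|z_j\|,\qquad\|r_j\|_p\le K_j\|z_j\| .
\]
Thus $\|\sum_jv_j\|_p\le C\|z\|$ and $\|r_j\|_V\le2^{-j}\|z\|$, so $T_M$ is bounded. Moreover, for every $\eps>0$ there is $c'_\eps$ such that
\begin{equation}\label{eq:sing}
\|T_Mz\|_V\le\eps\|z\|+c'_\eps\|T_Mz\|_\infty,\qquad z\in U .
\end{equation}
To see this, apply Lemma \ref{lem:flat} to $\sum_jv_j$. Then estimate $\|r_j\|_V$ by $N_j\|T_Mz\|_\infty$ for the first finitely many $j$, and by $2^{-j}\|z\|$ for the others.

By \eqref{eq:sing}, a subspace on which $T_M$ is an isomorphism embeds into $c_0$. Since $U$ is reflexive, $T_M$ is strictly singular. Clearly $\|\Phi_j\|\le1$ and $\Phi_j(T_M)=1$ for $j\in M$. It remains to check condition (b) of Definition \ref{def:ind}.

Let $\|A\|,\|B\|\le1$, $j\notin M$ and $\delta>0$. Call $k\le N_j$ {\it bad} if $\|T_MBx_{j,k}\|_\infty>\delta$. For each bad $k$ select a pair $(i,l)$ with $i\in M$ such that $|g_{i,l}(x_{j,k})|>\delta$, where
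\[
g_{i,l}(x)=f_{i,l}((Bx)_i),\qquad x\in E_j .
\]
Note that $\|g_{i,l}\|\le1$. If one pair is selected for $n\le m_j$ values of $k$, then $\delta n<Cn^{1/s}$ by Lemma \ref{lem:frames}(i). Hence, once $m_j\ge n_0:=\lceil(C/\delta)^{s/(s-1)}\rceil$, no pair is selected more than $n_0$ times.

By \eqref{eq:mj} there are at most $N_j/j$ pairs with $i<j$. Let $\Gamma$ be the set of selected pairs with $i>j$. Since $|\Gamma|\le N_j\le m_i$ for all $i>j$, Lemma \ref{lem:frames}(i) gives
\[
\sum_{(i,l)\in\Gamma}|g_{i,l}(x)|^p\le C^p\sum_i\|(Bx)_i\|^p\le C^p\|x\|^p,\qquad x\in E_j .
\]
Lemma \ref{lem:frames}(iii) now yields $|\Gamma|\delta^p\le C^pN_j/j$. So for large $j$ the proportion of bad indices is at most $n_0(1+(C/\delta)^p)/j$. Since $\|T_Mz\|_\infty\le\|z\|$, we get from \eqref{eq:sing}
\[
|\Phi_j(AT_MB)|\le\frac1{N_j}\sum_k\|T_MBx_{j,k}\|_V\le\eps+c'_\eps\Big(\delta+\frac{n_0(1+(C/\delta)^p)}{j}\Big).
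\]
Letting $j\to\infty$, then $\delta\to0$ and finally $\eps\to0$, we obtain (b).
\end{proof}

We return to the space $X$ and its index $p$.

\begin{lemma}\label{lem:gap}
If $X$ has an upper $p$-estimate, then either $X=\ell_p$ with equivalent norms, or the fundamental function of $X$ satisfies \eqref{eq:gap}.
\end{lemma}

\begin{proof}
Let $C$ be the constant of the upper estimate. Then $\|x\|\le C\|x\|_p$ and $F(kn)\le Ck^{1/p}F(n)$. It follows that $F(m)/m^{1/p}\le2CF(n)/n^{1/p}$ for $m\ge n$. So if \eqref{eq:gap} fails, there is $c>0$ with $F(n)\ge cn^{1/p}$ for all $n$.

In this case \eqref{eq:F} and the convexity of $\varphi$ give
\[
W(kn)/W(n)\ge F(kn)/F(n)\ge ck^{1/p}/C .
\]
Fix $k$ for which the right side is at least $2$. Then $W(n)\le W(kn)-W(n)\le knw_n$ for all $n$.

Now let $\|x\|\le1$ and $t=x_n^*>0$. Since $t\le1/F(n)$, there is $m\ge n$ with $1/F(m+1)<t\le1/F(m)$. In particular $c^pt^p\le1/m$. Using \eqref{eq:F} and $W(m)/m\le W(n)/n$ we obtain
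\[
\varphi(t)w_n\ge\frac{w_n}{W(m+1)}\ge\frac{w_n}{2W(m)}\ge\frac{nw_n}{2mW(n)}\ge\frac{c^pt^p}{2k}.
\]
Summation over $n$ gives $\|x\|_p^p\le2k/c^p$, so $X=\ell_p$.
\end{proof}

\section{Spaces without an upper $p$-estimate}

We first show that an operator which passes through a $p$-convex subspace cannot reproduce a failure of the upper $p$-estimate. This yields a criterion, Proposition \ref{prop:large}, which is then applied separately for $\kappa<\infty$ and $\kappa=\infty$.

Let $Y$ be a space with a $1$-unconditional basis. We regard $Y$ and $Y^*$ as sequence spaces. A linear subspace $H\subset Y$ is called {\it $(p,n)$-convex with constant $C$} if
\[
\Big\|\Big(\sum_{k=1}^n|u_k|^p\Big)^{1/p}\Big\|\le C\Big(\sum_{k=1}^n\|u_k\|^p\Big)^{1/p},\qquad u_1,\dots,u_n\in H .
\]
A subspace of dimension $d$ has this property with constant $d$ for every $n$. Indeed, if $(v_l)$ is its Auerbach basis, then $|u|\le\|u\|\sum_l|v_l|$ for every $u$ in the subspace.

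\begin{lemma}\label{lem:convex}
Suppose that $Y$ carries the Luxemburg norm of a modular $\rho_Y(x)=\|(\psi_i(|x_i|))_i\|_E$, where the $\psi_i$ are Orlicz functions and $E$ is $\ell_1$ or $d(w,1)$. Let $H\subset Y$ be a subspace and $c\ge1$. Assume that
\[
\psi_i(s|x_i|)\le cs^p\psi_i(|x_i|)
\]
for all $i$, all $s\in[1/(2n),1]$ and all $x\in H$ with $\|x\|\le1$. Then $H$ is $(p,n)$-convex with constant $2c+1$.
\end{lemma}

\begin{proof}
Let $u_k=a_kx_k$, where $x_k\in H$, $\|x_k\|=1$, $a_k\ge0$ and $\sum a_k^p=1$. The terms with $a_k<1/n$ contribute at most $1$ by the triangle inequality. We discard them, and put $z=(\sum a_k^p|x_k|^p)^{1/p}$ for the remaining ones.

Fix a coordinate at which $z>0$, and suppress it in the notation. Let $J=\{k:|x_k|\ge z/2\}$. Then $\sum_{k\in J}a_k^p|x_k|^p\ge z^p/2$. For $k\in J$ we have $z/2\le|x_k|\le nz$, and so
\[
|x_k|^p\psi(z/2)\le c(z/2)^p\psi(|x_k|).
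\]
Multiplying by $a_k^p$ and summing over $J$, we get $\psi(z/2)\le c\sum_ka_k^p\psi(|x_k|)$. The triangle inequality in $E$ gives $\rho_Y(z/2)\le c$, whence $\|z\|\le2c$.
\end{proof}

A {\it test system} of size $(n,R)$ consists of disjointly supported vectors $x_{k,i}\in Y$ and disjointly supported functionals $y^*_{k,i}\in Y^*$, where $k\le n$ and $i\le R$. We associate with it the functional and the numbers
\[
\Phi(S)=\frac1R\sum_{k,i}y^*_{k,i}(Sx_{k,i}),\qquad S\in\cL(Y),
\]
\[
\alpha=\max_\iota\Big(\sum_k\|x_{k,\iota(k)}\|^p\Big)^{1/p},\qquad
\omega=\max_\iota\Big\|\sum_ky^*_{k,\iota(k)}\Big\|,
\]
where $\iota$ runs over all maps $\{1,\dots,n\}\to\{1,\dots,R\}$. We also put $\beta=\|\sum_{k,i}x_{k,i}\|$ if $p>2$, and $\beta=0$ if $p\le2$. The $R$ copies serve to exclude Euclidean subspaces when $p>2$. The idea of separating a disjoint part from a Euclidean part goes back to \cite{R} and \cite{JMST}.

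\begin{lemma}\label{lem:pairing}
Let $A,B\in\cL(Y)$, and suppose that the range of $B$ is $(p,n)$-convex with constant $C$. Then
\[
|\Phi(AB)|\le6\|A\|\|B\|\,\omega\big(C\alpha+\beta/\sqrt R\big).
\]
\end{lemma}

\begin{proof}
Assume that $\|A\|=\|B\|=1$. Put $u_{k,i}=Bx_{k,i}$ and $v_{k,i}=A^*y^*_{k,i}$, and define the sequences
\[
P_\iota=\Big(\sum_k|u_{k,\iota(k)}|^p\Big)^{1/p},\quad
Q_\iota=\Big(\sum_k|v_{k,\iota(k)}|^2\Big)^{1/2},\quad
\sigma=\Big(\sum_{k,i}|u_{k,i}|^2\Big)^{1/2}.
\]
By assumption $\|P_\iota\|\le C\alpha$. Khintchine's inequality, applied coordinatewise, gives $\|(\sum|z_k|^2)^{1/2}\|\le\sqrt2\,\Ex\|\sum\pm z_k\|$ both in $Y$ and in $Y^*$. Since the test system is disjointly supported, $\|Q_\iota\|\le\sqrt2\,\omega$, and $\|\sigma\|\le\sqrt2\,\beta$ if $p>2$.

Choose $\iota$ uniformly at random. Then $|\Phi(AB)|$ is at most the sum of the coordinates of the sequence
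\[
\Theta=\Ex\sum_k|u_{k,\iota(k)}v_{k,\iota(k)}| .
\]
If $p\le2$, H\"older's inequality gives $\Theta\le\Ex P_\iota Q_\iota$, and the assertion follows.

Let $p>2$ and fix a coordinate. Denote by $\Omega_k$ the event
\[
\sum_{l\ne k}|u_{l,\iota(l)}|^2\le2\sigma^2/R .
\]
It is independent of $\iota(k)$, and has probability at least $1/2$ by Markov's inequality. If at least one of the events $\Omega_k$ occurs, then $\sum_l|u_{l,\iota(l)}|^2\le P_\iota^2+2\sigma^2/R$. Hence by the Cauchy-Schwarz inequality,
\[
\Theta\le2\,\Ex\sum_k\chi_{\Omega_k}|u_{k,\iota(k)}v_{k,\iota(k)}|\le2\,\Ex\big(P_\iota+\sqrt{2/R}\,\sigma\big)Q_\iota .
\]
Summing over the coordinates, we get $|\Phi(AB)|\le2\sqrt2\,\omega(C\alpha+2\beta/\sqrt R)$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $T_j$ be finite rank operators on $Y$ such that the series $T_M=\sum_{j\in M}T_j$ converge strongly and $\sup_M\|T_M\|<\infty$. Put $d_j=1+\sum_{i<j}\rank T_i$. Suppose that for each $j$ there is a test system of size $(n_j,R_j)$, with associated $\Phi_j,\alpha_j,\beta_j,\omega_j$, and that
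\begin{enumerate}
\item[(i)] $\sup_j\|\Phi_j\|<\infty$, and $\Phi_j(T_M)\ge1/2$ for $j\in M$;
\item[(ii)] whenever $M\subset(j,\infty)$, the range of $T_M$ is $(p,n_j)$-convex with a constant $C$ independent of $j$ and $M$;
\item[(iii)] $\omega_j(d_j\alpha_j+\beta_j/\sqrt{R_j})\to0$.
\end{enumerate}
Then $Y$ admits an independent family.
\end{proposition}

\begin{proof}
For $j\notin M$ write $T_M=T_{M\cap[1,j)}+T_{M\cap(j,\infty)}$. The ranges of the two summands are $(p,n_j)$-convex with constants $d_j$ and $C$, respectively. So Lemma \ref{lem:pairing} and (iii) give $\Phi_j(AT_MB)\to0$.
\end{proof}

When $\kappa<\infty$, averaging projections suffice.

\begin{theorem}\label{th:finite}
If $\kappa<\infty$ and $X$ has no upper $p$-estimate, then $X$ admits an independent family.
\end{theorem}

\begin{proof}
We construct $T_j$ and the test systems inductively. At step $j$ choose $m$ such that $1/F(m)\le h(n_i)$ for all $i<j$, with $h$ as in Lemma \ref{lem:kappa}. Put $\Delta=jd_j$ and $R_j=j$.

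Repeating every coordinate $m$ times is a lattice isomorphism of $X$ onto the sublattice of vectors constant on consecutive blocks of length $m$. Thus this sublattice has no upper $p$-estimate. It therefore contains disjoint, finitely supported vectors $x_1,\dots,x_{n_j}$ with
\[
\sum_k\|x_k\|^p\le1,\qquad\Big\|\sum_kx_k\Big\|=\Delta .
\]
Choose $y^*$ of norm $1/\Delta$, supported by the support of $\sum x_k$, with $y^*(\sum x_k)=1$. Let $y_k^*$ be its restriction to the support of $x_k$.

The $j$-th test system consists of $R_j$ translates of the system $(x_k,y_k^*)_k$, disjoint from each other and from the sets used at earlier steps. Let $T_j$ average over each block of length $m$ in the supports of these translates, and vanish on the other coordinates. Then every $T_M$ is an averaging projection, and $\Phi_j(T_M)=1$ for $j\in M$. For fixed $i$ and independent random signs $\epsilon_k$,
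\[
\Big|\sum_ky^*_{k,i}(Sx_{k,i})\Big|=\Big|\Ex\Big(\sum_k\epsilon_ky^*_{k,i}\Big)\Big(S\sum_k\epsilon_kx_{k,i}\Big)\Big|\le\|S\|,
\]
so $\|\Phi_j\|\le1$. This verifies condition (i) of Proposition \ref{prop:large}.

If $M\subset(j,\infty)$ and $x$ is a vector of norm at most one in the range of $T_M$, then $\|x\|_\infty\le h(n_j)$ by the choice of the block lengths. Condition (ii) now follows from Lemmas \ref{lem:kappa}(i) and \ref{lem:convex}.

Each functional $\sum_ky^*_{k,\iota(k)}$ is a rearrangement of $y^*$. Hence $\omega_j=1/\Delta$ and $\omega_jd_j\alpha_j\le1/j$. If $p>2$, fix $2<r<p$. By \eqref{eq:r} and the subadditivity of $\rho$ we have $\beta_j\le(C_rR_j)^{1/r}\Delta$. So $\omega_j\beta_j/\sqrt{R_j}\le C_r^{1/r}j^{1/r-1/2}\to0$, which gives (iii).
\end{proof}

When $\kappa=\infty$, the functions in $\cE$ fail to be uniformly $p$-convex, and the preceding argument breaks down. We remove the failure on short ranges by averaging dilates of a function from $\cE$. Such averages describe the Orlicz subspaces of an Orlicz space \cite[Section 4.a]{LT}. The new point is to choose an average which still deviates from $t^p$ on a long range, and which is dominated on that range by a single function from $\cE$, with an absolute constant.

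\begin{lemma}\label{lem:smooth}
Suppose that $\kappa=\infty$, and let $0<\eps<1$. There are $K\ge1$ and $\nu_0\in\N$ with the following property. For all $\Delta\ge2$ and $0<\gamma<1$ there exist $\psi_0,\psi_1,\ldots\in\cE$, positive numbers $\mu_\nu$ with $\sum_{\nu\ge0}\mu_\nu=1$, and $\tau\in(0,1)$, such that the function $\Psi=\sum_\nu\mu_\nu\psi_\nu$ satisfies:
\begin{enumerate}
\item[(i)] $\Psi(st)\le e^ps^{p-\eps}\Psi(t)$ for $0<s\le1$ and $t>0$;
\item[(ii)] $\Psi(\tau)=\Delta\tau^p$, and $\Psi\le2\psi_0$ on $[\gamma\tau,1]$;
\item[(iii)] $\psi_0\le K\Psi$, $\ \psi_\nu\ge e^{-b\nu}\psi_0$ for all $\nu$, and $\sum_{\nu\le\nu_0}\mu_\nu\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=p-\eps/2$ and $K=C_r\sum_{\nu\ge0}e^{-\eps\nu/2}$. Choose $\nu_0$ such that $C_r\sum_{\nu>\nu_0}e^{-\eps\nu/2}\le1/2$. Given $\Delta$ and $\gamma$, put $D=\Delta\gamma^{-p}$ and define $\eta>0$ by $D^\eta=2$. Since $\kappa=\infty$, there are $\psi\in\cE$ and $0<a<1$ with
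\[
\psi(a)/a^p>DK^{1+1/\eta}.
\]
For $t>0$ set
\[
S(t)=\sum_{\nu\ge0}e^{(p-\eps)\nu}\psi(e^{-\nu}t),\qquad G(t)=\frac{S(t)}{t^p},\qquad H(t)=\frac{S(t)}{\psi(t)}.
\]
By \eqref{eq:r} the $\nu$-th term of the series is at most $C_re^{-\eps\nu/2}\psi(t)$. Thus $S$ is continuous and increasing, and $1\le H\le K$. Also $S(t/e)\le e^{-(p-\eps)}S(t)$, which by iteration gives
\begin{equation}\label{eq:S}
S(st)\le e^ps^{p-\eps}S(t),\qquad0<s\le1 .
\end{equation}

Let $t_0$ be a point at which $HG^{-\eta}$ attains its maximum on $[a,1]$. Comparison with the point $1$ gives $G(t_0)\le K^{1+1/\eta}$, and therefore
\begin{equation}\label{eq:Ga}
G(a)>DG(t_0).
\end{equation}
Define
\[
\psi_\nu(t)=\frac{\psi(e^{-\nu}t_0t)}{\psi(e^{-\nu}t_0)},\qquad
\mu_\nu=\frac{e^{(p-\eps)\nu}\psi(e^{-\nu}t_0)}{S(t_0)} .
\]
Then $\Psi(t)=S(t_0t)/S(t_0)$, so (i) follows from \eqref{eq:S}. Moreover
\begin{equation}\label{eq:ratio}
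\Psi(t)/\psi_0(t)=H(t_0t)/H(t_0).
\end{equation}
The three assertions in (iii) follow respectively from \eqref{eq:ratio}, from \eqref{eq:b}, and from $\mu_\nu\le C_re^{-\eps\nu/2}$.

By \eqref{eq:Ga} and continuity there is a largest $\tau\in(0,1)$ with $G(t_0\tau)=\Delta G(t_0)$. This equality means that $\Psi(\tau)=\Delta\tau^p$. For $\tau\le t\le1$ we have $G(t_0t)\le\Delta G(t_0)$. For $\gamma\tau\le t\le\tau$, monotonicity of $S$ gives $G(t_0t)\le\gamma^{-p}G(t_0\tau)$. Hence
\[
G\le DG(t_0)\quad\text{on }[\gamma\tau t_0,t_0].
\]
By \eqref{eq:Ga} this interval does not contain $a$, so it lies in $[a,1]$. The choice of $t_0$ now gives, for $\gamma\tau\le t\le1$,
\[
\frac{H(t_0t)}{H(t_0)}\le\Big(\frac{G(t_0t)}{G(t_0)}\Big)^\eta\le D^\eta=2 .
\]
In view of \eqref{eq:ratio}, this completes (ii).
\end{proof}

\begin{theorem}\label{th:infinite}
If $\kappa=\infty$, then $X$ admits an independent family.
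\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:large} to a space $Y$ from Lemma \ref{lem:modular}. If $p>2$, fix $2<r<p$.

{\bf (I)} {\it Choice of parameters.} Suppose that $n_i,R_i$ have been chosen for $i<j$, and let $d_j=1+\sum_{i<j}n_iR_i$. Choose $0<\eps_j<1$ with $(2n_i)^{\eps_j}\le2$ for all $i<j$. Let $K_j,\nu_j$ be the constants given by Lemma \ref{lem:smooth} for $\eps_j$, and put $L_j=1+2e^{b\nu_j}$. If $p\le2$ take $R_j=1$. If $p>2$ take $R_j$ so large that
\begin{equation}\label{eq:R}
L_j(2K_jC_rR_j)^{1/r}/\sqrt{R_j}\le1/j .
\end{equation}
Put $\gamma_j=2^{-j-1}/R_j$, and choose $\Delta_j\ge2$ with
\begin{equation}\label{eq:D}
d_jL_j(2/\Delta_j)^{1/p}\le1/j .
\end{equation}
Lemma \ref{lem:smooth} now provides $\psi_{j,\nu}$, $\mu_{j,\nu}$, $\tau_j$ and $\Psi_j$. Since $\Psi_j(\tau_j)\le1$, there is $n_j\in\N$ with
\begin{equation}\label{eq:n}
1\le n_j\Psi_j(\tau_j)\le2 .
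\end{equation}

{\bf (II)} {\it The operators.} The coordinates of $Y$ are indexed by $(j,k,i,\nu)$, where $j\in\N$, $k\le n_j$, $i\le R_j$ and $\nu\ge-1$. A coordinate with $\nu=-1$ carries the function $\psi_{j,0}$ with weight $1$. A coordinate with $\nu\ge0$ carries the function $\psi_{j,\nu}$ with weight $\mu_{j,\nu}$. By Lemma \ref{lem:modular}, $Y$ is isomorphic to a complemented subspace of $X$. Put
\[
x_{j,k,i}=e_{j,k,i,-1},\qquad y_{j,k,i}=\sum_{\nu\ge0}e_{j,k,i,\nu}.
\]
Then $\rho_Y(tx_{j,k,i})=\psi_{j,0}(t)$ and $\rho_Y(ty_{j,k,i})=\Psi_j(t)$ for $t\ge0$. In particular both vectors have norm one.

Let $T_j$ map $x_{j,k,i}$ to $y_{j,k,i}$ for all $k,i$, and all other unit vectors to zero. Its rank is $n_jR_j$. By Lemma \ref{lem:smooth}(ii) and convexity,
\[
\Psi_j(t)\le2\psi_{j,0}(t)+\gamma_j\Psi_j(\tau_j),\qquad0\le t\le1 .
\]
If $\rho_Y(z)\le1$, then $|z_{j,k,i,-1}|\le1$. So by \eqref{eq:n},
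\[
\rho_Y(T_Mz)\le2\rho_Y(z)+\sum_jn_jR_j\gamma_j\Psi_j(\tau_j)\le3 .
\]
Thus $\|T_M\|\le3$, and the series defining $T_M$ converges strongly.

If $M\subset(j,\infty)$, the range of $T_M$ lies in the sublattice spanned by the vectors $y_{l,k,i}$ with $l>j$. This sublattice is lattice isometric to the modular space given by the functions $\Psi_l$. By Lemma \ref{lem:smooth}(i) and the choice of $\eps_l$, we have $\Psi_l(st)\le2e^ps^p\Psi_l(t)$ for $1/(2n_j)\le s\le1$ and $t>0$. So Lemma \ref{lem:convex} gives condition (ii) of Proposition \ref{prop:large}.

{\bf (III)} {\it The test systems.} Fix $j$ and omit it from the notation, except in $\nu_j$. The $j$-th test system consists of the vectors $x_{k,i}$ and the functionals
\[
y^*_{k,i}=\frac1n\sum_{\nu=0}^{\nu_j}\mu_\nu e^*_{k,i,\nu}.
\]
Since $t\le1+\psi_\nu(t)$, we have $\|y^*_{k,i}\|\le2/n$, and so $\|\Phi\|\le2$. For $j\in M$ we have $\Phi(T_M)=\sum_{\nu\le\nu_j}\mu_\nu\ge1/2$. This gives condition (i) of Proposition \ref{prop:large}.

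To estimate $\omega$, observe that $t\le\tau+\tau\psi_\nu(t)/\psi_\nu(\tau)$ for all $t\ge0$, by convexity. For $\nu\le\nu_j$, Lemma \ref{lem:smooth} and \eqref{eq:n} give
\[
\psi_\nu(\tau)\ge e^{-b\nu_j}\psi_0(\tau)\ge e^{-b\nu_j}\Psi(\tau)/2\ge e^{-b\nu_j}/(2n).
\]
Hence if $\rho_Y(z)\le1$, then for every map $\iota$,
\[
\Big|\sum_ky^*_{k,\iota(k)}(z)\Big|\le\frac1n\big(n\tau+2ne^{b\nu_j}\tau\rho_Y(z)\big)\le L\tau .
\]
Thus $\omega\le L\tau$. Next, $\alpha=n^{1/p}$, and $n\Delta\tau^p\le2$ by \eqref{eq:n}. So \eqref{eq:D} gives $\omega d\alpha\le dL(2/\Delta)^{1/p}\le1/j$.

Finally let $p>2$ and $s=(2KC_rR)^{-1/r}$. Then
\[
\rho_Y\Big(s\tau\sum_{k,i}x_{k,i}\Big)=nR\,\psi_0(s\tau)\le C_rs^rR\,nK\Psi(\tau)\le1 .
\]
Therefore $\beta\le1/(s\tau)$, and $\omega\beta/\sqrt R\le1/j$ by \eqref{eq:R}. This verifies condition (iii). So $Y$, and hence $X$, admits an independent family.
\end{proof}

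\section{The dichotomy and the dual spaces}

The three constructions together cover all reflexive Orlicz-Lorentz sequence spaces.

\begin{theorem}\label{th:main}
Let $X=\lambda_{\varphi,w}$ be reflexive, and let $p$ be the lower index of $\varphi$. Then exactly one of the following holds.
\begin{enumerate}
\item $X=\ell_p$ with equivalent norms, and the only closed ideals of $\cL(X)$ are $\{0\}$, the compact operators and $\cL(X)$.
\item $\cL(X)$ has exactly $2^{\cc}$ closed ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
If $X=\ell_p$, then (1) holds by \cite{GMF}. Suppose that $X\ne\ell_p$. By Proposition \ref{prop:count} it suffices to show that $X$ admits an independent family.

If $\kappa=\infty$, this is Theorem \ref{th:infinite}. If $\kappa<\infty$ and $X$ has no upper $p$-estimate, it is Theorem \ref{th:finite}. In the remaining case $X$ contains a complemented copy of $\ell_p$ by Lemma \ref{lem:kappa}(ii), and satisfies \eqref{eq:gap} by Lemma \ref{lem:gap}. So Theorem \ref{th:upper} applies with $V=X$.
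\end{proof}

For the two classical families we obtain the following.

\begin{corollary}
\begin{enumerate}
\item If $\ell_\varphi$ is reflexive and $\varphi$ is not equivalent at zero to a power function, then $\cL(\ell_\varphi)$ has exactly $2^{\cc}$ closed ideals.
\item If $1<p<\infty$, $w_n\to0$ and $\sum w_n=\infty$, then $\cL(d(w,p))$ has exactly $2^{\cc}$ closed ideals, and $2^{\cc}$ of them consist of strictly singular operators.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is the case $w\equiv1$ of Theorem \ref{th:main}. The space $d(w,p)$ has an upper $p$-estimate, and $F(n)=W(n)^{1/p}=o(n^{1/p})$. Since $\kappa=1$, it contains a complemented copy of $\ell_p$. So (2) follows from Theorem \ref{th:upper} and the proof of Proposition \ref{prop:count}.
\end{proof}

Let $\varphi$ be an $N$-function with complementary function $\varphi_*$, and let $\sum w_i=\infty$. By \cite[Theorem 5.2]{KLR}, the K\"othe dual of $\lambda_{\varphi,w}$ is the space $\mathfrak m_{\varphi_*,w}$ given by the modular
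\[
\sum_{i=1}^\infty\varphi_*\Big(\frac{(x^*)^0_i}{w_i}\Big)w_i,
\]
where $(x^*)^0$ is Halperin's level sequence of $x^*$ with respect to $w$.

\begin{corollary}
If $\varphi$ is an $N$-function and $\lambda_{\varphi,w}$ is reflexive, then either $\mathfrak m_{\varphi_*,w}=\ell_q$ for some $1<q<\infty$, or $\cL(\mathfrak m_{\varphi_*,w})$ has exactly $2^{\cc}$ closed ideals.
\end{corollary}

\begin{proof}
For reflexive $X=\lambda_{\varphi,w}$ the K\"othe dual equals $X^*$, and $T\mapsto T^*$ is an isometric anti-isomorphism of $\cL(X)$ onto $\cL(X^*)$. It induces a bijection between the closed ideals, so Theorem \ref{th:main} applies.
\end{proof}

\begin{remark}
A reflexive Orlicz-Lorentz function space $\Lambda_{\varphi,w}$ on $[0,\infty)$ contains a complemented copy of $\lambda_{\varphi,v}$, where $v_i=\int_{i-1}^iw$. It consists of the functions constant on each interval $[i-1,i)$. Hence $\cL(\Lambda_{\varphi,w})$ has $2^{\cc}$ closed ideals whenever $\lambda_{\varphi,v}$ is not one of the spaces $\ell_p$. We do not treat the remaining function spaces here. The non-reflexive sequence spaces, in particular $d(w,1)$, are also left open, since the proof of Theorem \ref{th:upper} uses $p>1$ in an essential way.
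\end{remark}

\end{document}
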